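\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\dbar}{\bar\partial}
\newcommand{\wM}{\widetilde M}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\vol}{\operatorname{vol}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of Bergman stability on a tower of coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Fu on stability of the Bergman kernel for towers of coverings on complete K\"ahler manifolds. Their count of small eigenvalues is replaced by one application of Bessel's inequality. As a consequence, the coverings may have infinitely many sheets, and the potential condition on the top manifold can be weakened to the absence of $L^2$-harmonic $(n,1)$-forms.
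\end{abstract}

\maketitle

\section{Introduction}

The Bergman kernel of a complex manifold of dimension $n$ represents the orthogonal projection onto the square integrable holomorphic $n$-forms. It is a global object, so two manifolds that agree on a large set need not have similar kernels there. This paper concerns a situation in which they do.

Let $\Gamma$ be a group of automorphisms acting freely and properly discontinuously on a connected complex manifold $\wM$. Let $\Gamma=\Gamma_1\supset\Gamma_2\supset\cdots$ be normal subgroups of $\Gamma$ with trivial intersection. The quotients $M_j=\wM/\Gamma_j$ form a \emph{tower of coverings} with \emph{base} $M=\wM/\Gamma$ and \emph{top manifold} $\wM$. One usually asks that each index $[\Gamma:\Gamma_j]$ be finite, but we shall not need this. The tower is \emph{Bergman stable} if the lifts of the Bergman kernels $K_{M_j}$ converge to $K_{\wM}$ locally uniformly on $\wM\times\wM$.

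The question of stability goes back to Kazhdan \cite{Kazhdan}. Rhodes \cite{Rhodes} answered it for compact quotients of the disc, and Donnelly \cite{Donnelly} and Ohsawa \cite{Ohsawa} gave sufficient conditions in higher dimensions. For finite coverings of a compact base, L\"uck's approximation theorem \cite{Luck} yields stability on all Riemann surfaces (Baik, Shokrieh and Wu \cite{BSW}) and on all K\"ahler manifolds (Yoo and Yum \cite{YY}). Wang \cite{Wang} obtained effective estimates on compact K\"ahler hyperbolic manifolds. Yeung \cite{Yeung} treated bases of finite volume by index theory, under geometric assumptions and a vanishing condition on $\wM$. None of these results contains the following theorem, in which the base may have infinite volume and an infinite dimensional Bergman space.

\begin{theorem}[Chen--Fu {\cite[Theorem 1.3]{CF}}]\label{th:cf}
Let $M_j=\wM/\Gamma_j$ be a tower of coverings on a complete K\"ahler manifold $(M,\omega)$, and let $\widetilde\omega$ be the lift of $\omega$ to $\wM$. Suppose that, for some constant $C>0$:
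\begin{enumerate}
\item outside a compact set $S\subset M$ there is a real $C^2$ function $\psi$ with
\[
C^{-1}\omega\le i\partial\dbar\psi\le C\omega,\qquad i\partial\psi\wedge\dbar\psi\le C\,i\partial\dbar\psi;
\]
\item on all of $\wM$ there is a real $C^2$ function $\widetilde\psi$ that satisfies the same inequalities with respect to $\widetilde\omega$.
\end{enumerate}
Then the tower is Bergman stable.
\end{theorem}

Our purpose is to give a simpler proof of this theorem. The proof uses (2) only to exclude harmonic forms, so it also gives:

\begin{theorem}\label{th:main}
Theorem~\ref{th:cf} remains true if \textup{(2)} is replaced by the weaker condition that $\wM$ carries no nonzero $L^2$-harmonic $(n,1)$-form.
\end{theorem}

In dimension one the hypotheses of Theorem~\ref{th:main} can be arranged whenever $\Gamma$ is infinite. This recovers the following result, which for finite coverings is in the journal version of \cite{CF}.

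\begin{theorem}\label{th:rs}
Every tower of coverings on a Riemann surface is Bergman stable.
\end{theorem}

The difficulty in Theorem~\ref{th:cf} is that the $\dbar$-Laplacians of the $M_j$ need not have a uniform spectral gap. Chen and Fu show that the low spectrum is discrete, bound the number of small eigenvalues by $\varepsilon[\Gamma:\Gamma_j]$, and convert this count into a pointwise bound for a spectral kernel. They then estimate the high part of the spectrum pointwise with the Bochner--Martinelli formula. This gives a lower bound for $K_{M_j}$, and an upper bound comes from Ramadanov's theorem.

We need none of these steps. We follow a single test form $\phi$, whose projection is the Bergman kernel. Its translates under the deck group have disjoint supports. Bessel's inequality for these translates shows that $\phi$ has almost no component in the low positive spectrum. Every limit of the kernels then has the reproducing property, which identifies it.

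Several ingredients come from earlier work. From \cite{CF} we keep the splitting into low and high spectrum, the estimate for $(n,1)$-forms with an error term on a compact set, and the observation that $(n,1)$-forms of low energy are locally small (Lemmas 6.2 and 6.3 of the 2012 arXiv version). We prove what we need of these. Lemma~\ref{lm:df} is the estimate of Donnelly and Fefferman \cite{DF}, proved by Gromov's method \cite{Gromov}. The test form is a device familiar from Kerzman \cite{Kerzman}. Our use of Bessel's inequality is an elementary relative of Atiyah's $\Gamma$-trace \cite{Atiyah} and of the mass transport principle \cite{BLPS}.

Section~\ref{sec:prelim} collects notation and the textbook facts that we use. Section~\ref{sec:kahler} contains the whole proof of Theorems~\ref{th:cf} and~\ref{th:main}. The appendix, which plays no part in that proof, deduces Theorem~\ref{th:rs}.

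\section{Preliminaries}\label{sec:prelim}

Let $(X,\omega)$ be a K\"ahler manifold of dimension $n$. We normalize lengths so that $\omega=i\sum e_k\wedge\bar e_k$ for an orthonormal basis $e_1,\dots,e_n$ of $(1,0)$-covectors. The $L^2$ inner product of $(n,0)$-forms is then $\langle f,h\rangle=i^{n^2}\int_X f\wedge\bar h$, which does not depend on $\omega$. Let $P_X$ be the orthogonal projection onto the space $A^2(X)$ of square integrable holomorphic $(n,0)$-forms. The Bergman kernel is $K_X(z,w)=\sum b_k(z)\wedge\overline{b_k(w)}$, where $\{b_k\}$ is an orthonormal basis of $A^2(X)$.

We write a hat for the coefficient of a form in local coordinates. The form $K_X^w=\sum\overline{\hat b_k(w)}\,b_k$ is the only element of $A^2(X)$ such that $\langle f,K^w_X\rangle=\hat f(w)$ for all $f\in A^2(X)$. In a chart around $w$, put
\[
\phi_w=\rho(|z-w|)\,dz_1\wedge\cdots\wedge dz_n,
\]
where $\rho$ is a smooth bump function with small support. By the mean value property, we can normalize $\rho$ so that $\langle f,\phi_w\rangle=\hat f(w)$ for all holomorphic $f$. Hence
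\begin{equation}\label{eq:test}
K_X^w=P_X\phi_w,\qquad |\hat K_X(z,w)|=|\langle P_X\phi_w,\phi_z\rangle|\le\|\phi_z\|\,\|\phi_w\|.
\end{equation}

Let $\square=\dbar\dbar^*+\dbar^*\dbar$ and $Q(v)=\|\dbar v\|^2+\|\dbar^*v\|^2$. An $L^2$ form $v$ is harmonic if $\dbar v=0$ and $\dbar^*v=0$. We use the K\"ahler identities \cite[Chapter VI]{Demailly} and three other standard facts.

\smallskip
(A) \emph{Completeness} \cite[Chapter VIII, \S\S2--3]{Demailly}. If $X$ is complete, there are $\chi_j\in C_0^\infty(X)$ with $0\le\chi_j\le1$ and $\sup|d\chi_j|\to0$, equal to $1$ on any given compact set for large $j$. Moreover, the Hilbert space adjoint $\dbar^*$ agrees with the formal adjoint taken in the sense of distributions, and smooth compactly supported forms are dense in $\Dom\dbar\cap\Dom\dbar^*$ for the norm $(\|v\|^2+Q(v))^{1/2}$.

\smallskip
(B) \emph{Interior regularity} \cite[Chapters 4 and 5]{Taylor}. If the sequence $\square^mv_j$ is bounded in $L^2_{\rm loc}$ for each $m\ge0$, then the $v_j$ are smooth, and a subsequence converges locally uniformly with all derivatives.

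\smallskip
(C) \emph{Polar decomposition} \cite[Theorem VIII.32]{RS}. A closed densely defined operator $T$ factors uniquely as $T=U|T|$, where $|T|=(T^*T)^{1/2}$ and $U$ is a partial isometry from $(\ker T)^\perp$ onto the closure of the range of $T$. One has $T^*=|T|U^*$.

\smallskip
Now consider a tower on a complete K\"ahler manifold $M$, with projections $\pi\colon\wM\to M$ and $p_j\colon\wM\to M_j$. All the coverings carry the lifted metric, which is complete. The group $G_j=\Gamma/\Gamma_j$ acts freely on $M_j$ by holomorphic isometries, with quotient $M$.

A compact subset of $\wM$ meets only finitely many of its $\Gamma$-translates, and $\bigcap\Gamma_j$ is trivial. So $p_j$ is injective on that set for large $j$. We identify forms on $M_j$ with their lifts, and we regard a compactly supported form on $\wM$ as a form on $M_j$ whenever $p_j$ is injective on its support. If forms on $M_j$ have norm at most $C$ and their lifts converge locally uniformly, then the limit has norm at most $C$ on $\wM$, as one sees by integrating over compact sets.

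\section{Complete K\"ahler manifolds}\label{sec:kahler}

Both potential conditions enter through one inequality.

\begin{lemma}\label{lm:df}
Let $(X,\omega)$ be a complete K\"ahler manifold. Let $\psi$ be a real $C^2$ function with $|\partial\psi|\le a$ and $i\partial\dbar\psi\ge\lambda\omega$, where $a$ is a constant and $\lambda$ is a bounded measurable real function. Then every $(n,1)$-form $v\in\Dom\dbar\cap\Dom\dbar^*$ satisfies
\[
\int_X\lambda|v|^2\,dV\le 2a\,\|v\|\,Q(v)^{1/2}.
\]
\end{lemma}

\begin{proof}
By (A), we may take $v$ smooth with compact support. Multiplication by $\omega$ is a pointwise isometry from $(n-1,0)$-forms onto $(n,1)$-forms, and it commutes with $\square$. Thus $v=\omega\wedge\alpha$ with $|\alpha|=|v|$, and
\begin{equation}\label{eq:alpha}
Q(v)=\langle\square v,v\rangle=\langle\square\alpha,\alpha\rangle=\|\dbar\alpha\|^2.
\end{equation}
Diagonalizing $i\partial\dbar\psi$ at a point shows that the pointwise inner product of $i\partial\dbar\psi\wedge\alpha$ with $v$ is at least $\lambda|v|^2$. Since $\partial\dbar\psi\wedge\alpha=-\dbar(\partial\psi\wedge\alpha)-\partial\psi\wedge\dbar\alpha$, we get
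\[
\int_X\lambda|v|^2\,dV\le|\langle\partial\psi\wedge\alpha,\dbar^*v\rangle|+|\langle\partial\psi\wedge\dbar\alpha,v\rangle|\le2a\,\|v\|\,Q(v)^{1/2}.\qedhere
\]
\end{proof}

Condition (2) gives $|\partial\widetilde\psi|\le C$. The lemma with $\lambda=C^{-1}$ then shows that $\wM$ has no nonzero $L^2$-harmonic $(n,1)$-form. It therefore suffices to prove Theorem~\ref{th:main}, whose hypotheses we assume from now on.

Likewise, (1) gives $|\partial\psi|\le C$ outside $S$. Multiply $\psi$ by a smooth function that vanishes near $S$ and equals $1$ outside a compact set, and enlarge $S$. We obtain $\psi\in C^2(M)$ with $|\partial\psi|\le a$ and $i\partial\dbar\psi\ge(c-b\mathbf 1_S)\,\omega$ for some positive constants $a,b,c$. Let $S_j\subset M_j$ be the preimage of $S$. Lemma~\ref{lm:df}, applied to the lift of $\psi$, gives
\begin{equation}\label{eq:basic}
c\,\|v\|^2\le b\int_{S_j}|v|^2\,dV+2a\,\|v\|\,Q(v)^{1/2}
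\end{equation}
for every $j$ and all $(n,1)$-forms $v\in\Dom\dbar\cap\Dom\dbar^*$ on $M_j$.

Let $T_j=U_j|T_j|$ be the polar decomposition of the maximal operator $\dbar$ on square integrable $(n,0)$-forms on $M_j$. The kernel of $T_j$ is $A^2(M_j)$. The next lemma is the main step.

\begin{lemma}\label{lm:key}
Let $\delta_j>0$ tend to $0$, and let $E_j$ be the spectral projection of $|T_j|$ for the interval $(0,\delta_j]$. Let $\phi$ be a smooth compactly supported $(n,0)$-form on $\wM$ such that $\pi$ is injective on $\supp\phi$. Then $\|E_j\phi\|_{M_j}\to0$.
\end{lemma}

\begin{proof}
Put $W_j=U_jE_j$. This operator takes $(n,0)$-forms to $\dbar$-closed $(n,1)$-forms. It commutes with $G_j$, because $T_j$ does and the polar decomposition is unique. By (C), $\dbar^*W_j=|T_j|E_j$, and hence $\square W_j=U_j|T_j|^2E_j$. Iterating, we have for all $m\ge0$
\begin{equation}\label{eq:W}
\|W_ju\|=\|E_ju\|,\qquad Q(W_ju)\le\delta_j^2\|u\|^2,\qquad\|\square^mW_ju\|\le\delta_j^{2m}\|u\|.
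\end{equation}

Choose a compact set $F\subset\wM$ with $\pi(F)\supset S$. We claim that
\[
\varepsilon_j:=\sup\{\,|W_ju|(x)\ :\ x\in F,\ \|u\|\le1\,\}\longrightarrow0.
\]
Indeed, let $u_j$ be any $(n,0)$-forms on $M_j$ with $\|u_j\|\le1$. By \eqref{eq:W} and (B), every subsequence of $W_ju_j$ has a further subsequence that converges on $\wM$, locally uniformly with all derivatives. The limit is square integrable, and it is harmonic because $Q(W_ju_j)\to0$. So it is zero, and the claim follows.

The forms $\gamma^*\phi$, $\gamma\in G_j$, have disjoint supports in $M_j$. They are therefore orthogonal, and each has norm $\|\phi\|$. For $x\in p_j(F)$, each of the $n$ components of $(W_ju)(x)$ in an orthonormal frame is a linear functional of $u$ of norm at most $\varepsilon_j$. Bessel's inequality gives
\[
\sum_{\gamma\in G_j}|W_j\phi|^2(\gamma x)=\sum_{\gamma\in G_j}|W_j\gamma^*\phi|^2(x)\le n\,\varepsilon_j^2\,\|\phi\|^2.
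\]
The translates of $p_j(F)$ cover $S_j$, so integration over $p_j(F)$ yields
\[
\int_{S_j}|W_j\phi|^2\,dV\le n\,\varepsilon_j^2\vol(F)\,\|\phi\|^2.
\]
Now \eqref{eq:basic} with $v=W_j\phi$, together with \eqref{eq:W}, gives
\[
c\,\|E_j\phi\|^2\le\big(b\,n\,\varepsilon_j^2\vol(F)+2a\,\delta_j\big)\|\phi\|^2\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Take the test forms $\phi_w$ in charts of $\wM$ on which $\pi$ is injective, so that the same forms serve on every $M_j$. By \eqref{eq:test}, the lifted kernels $K_{M_j}(z,w)$ are locally uniformly bounded, and they are holomorphic in $(z,\bar w)$. By Montel's theorem, it is enough to show that the limit of any locally uniformly convergent subsequence is $K_{\wM}$.

Pass to such a subsequence, fix $w\in\wM$, and put $\phi=\phi_w$. The forms $k_j=K^w_{M_j}=P_{M_j}\phi$ have norm at most $\|\phi\|$ on $M_j$, so their limit $k$ lies in $A^2(\wM)$. We must show that $\langle f,k\rangle=\hat f(w)$ for every $f\in A^2(\wM)$.

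Take cut-off functions $\chi_j$ on $\wM$ as in (A). By repeating terms, we may assume that $p_j$ is injective on $\supp\chi_j$ for all large $j$. Choose $\delta_j>0$ with $\delta_j\to0$ and $\sup|d\chi_j|\le\delta_j^2$. As a form on $M_j$, $f_j=\chi_jf$ satisfies $\|f_j\|\le\|f\|$ and $\|T_jf_j\|\le\delta_j^2\|f\|$.

Write $1-P_{M_j}=E_j+E_j'$, where $E_j'$ is the spectral projection of $|T_j|$ for $(\delta_j,\infty)$. Then $\|E_j'f_j\|\le\delta_j^{-1}\|T_jf_j\|\le\delta_j\|f\|$, and Lemma~\ref{lm:key} gives
\[
|\langle f_j,\phi-k_j\rangle|=|\langle f_j,E_j\phi\rangle+\langle E_j'f_j,\phi\rangle|\le\|f\|\big(\|E_j\phi\|+\delta_j\|\phi\|\big)\longrightarrow0.
\]
For large $j$ we have $\langle f_j,\phi\rangle=\hat f(w)$. The forms $\chi_jk_j$ are bounded in $L^2(\wM)$ and converge to $k$ locally uniformly, hence weakly. Thus
\[
\langle f_j,k_j\rangle_{M_j}=\langle f,\chi_jk_j\rangle_{\wM}\longrightarrow\langle f,k\rangle.
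\]
It follows that $\langle f,k\rangle=\hat f(w)$, that is, $k=K^w_{\wM}$. This proves Theorem~\ref{th:main}, and with it Theorem~\ref{th:cf}.
\end{proof}

\section{Appendix: Riemann surfaces}

The Bergman kernel does not depend on the metric, so we are free to choose one. The construction below is modelled on the potentials of Evans type in \cite{Nakai,Ancona} and on the complete metrics built from two supersolutions in \cite{DFP}.

\begin{proposition}\label{prop:metric}
Every Riemann surface $M$ has a complete K\"ahler metric that satisfies condition \textup{(1)} of Theorem~\ref{th:cf}.
\end{proposition}

\begin{proof}
If $M$ is compact, take any metric and $S=M$. Otherwise, let $B$ be a closed coordinate disc and put $N=M\setminus B$. Exhaust $M$ by smoothly bounded domains with $B\subset\Omega_1\Subset\Omega_2\Subset\cdots$. Let $u_k$ be harmonic on $\Omega_k\setminus B$, with boundary values $1$ on $\partial B$ and $0$ on $\partial\Omega_k$, and extend it by $0$ outside $\Omega_k$. By Harnack's theorem, the $u_k$ increase to a positive harmonic function $u$ on $N$, and the derivatives converge locally uniformly.

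Fix a smooth concave function $\theta$ with $\theta=1$ on $(-\infty,\frac12]$ and $\theta(1)=0$. Put $t_k=u_k/u$ and $h_k=u\,\theta(t_k)\ge0$. Near $M\setminus\Omega_k$ we have $h_k=u$, and on $\Omega_k\setminus B$ we have
\[
i\partial\dbar h_k=u\,\theta''(t_k)\,i\partial t_k\wedge\dbar t_k\le0.
\]
So $h_k$ is smooth and superharmonic on $N$, and $h_k\to0$ in $C^\infty(N)$. After passing to a subsequence, $\sum h_k$ converges in $C^\infty(N)$.

Since $N$ has a Green function, it carries a smooth function $s>0$ with $i\partial\dbar s<0$. To obtain one, take the Green potentials of nonnegative test densities whose positivity sets cover $N$, and sum them with sufficiently small positive coefficients. Put $h=s+\sum h_k$ and $\psi=-\log u-\log h$. Then $h\ge ku$ outside $\Omega_k$, and
\[
i\partial\dbar\psi>i\partial\log u\wedge\dbar\log u+i\partial\log h\wedge\dbar\log h.
\]
Let $\omega$ be a K\"ahler form on $M$ that equals $i\partial\dbar\psi$ outside $S=\overline{\Omega}_1$. There $|\partial\log u|\le1$ and $|\partial\log h|\le1$, so (1) holds with $C=4$. The function $\log(h/u)$ has bounded gradient outside $S$ and tends to $+\infty$ at infinity. Hence $\omega$ is complete.
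\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rs}]
If $\Gamma$ is finite, then $M_j=\wM$ for large $j$. Otherwise, give $M$ the metric of Proposition~\ref{prop:metric}. Then $\wM$ has infinite volume. Let $v=\alpha\,\widetilde\omega$ be an $L^2$-harmonic $(1,1)$-form on $\wM$. The equation $\dbar^*v=0$ means $\partial\alpha=0$, while \eqref{eq:alpha} and the density statement in (A) give $\dbar\alpha=0$. Thus $\alpha$ is a square integrable constant, so $v=0$ and Theorem~\ref{th:main} applies.
\end{proof}

\end{document}
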